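\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kx{\mathcal{K}_x}
\newcommand\ky{\mathcal{K}_y}
\newcommand\bt{\boldsymbol{\theta}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\title{Ising form factors and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix elements of the spin between transfer matrix eigenstates of the two-dimensional Ising
model on a finite periodic lattice are given by a product formula due to Bugrij and Lisovyy.
Up to a constant, the spin is the only operator that obeys certain linear exchange relations with
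the periodic and antiperiodic fermions. We show that the product formula obeys these relations:
for any number of particles, each relation says that the residues of one rational function add
up to zero. The constant is then found from the ordinary Cauchy determinant. This proves the
formula in full, including its phase and normalization, without elliptic functions, pfaffians
or separation of variables.
\end{abstract}

\section{Introduction}
The spectrum of the Ising transfer matrix has been known since the work of Onsager
\cite{Onsager} and Kaufman \cite{Kaufman}. To compute correlation functions on a cylinder or a
torus, one also needs the matrix elements of the spin between the eigenstates, called form
factors. The simplest of them tends to the spontaneous magnetization \cite{Yang} as the width
$N$ of the lattice grows. The difficulty at finite $N$ is that the spin connects Fock states of
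two different families of fermions, one antiperiodic and one periodic.

Bugrij and Lisovyy \cite{BL1,BL2} conjectured a product formula for all finite-lattice form
factors. Its continuum counterpart was derived by Fonseca and Zamolodchikov \cite{FZ}. The first
proof on the lattice, by von Gehlen, Iorgov, Pakuliak, Shadura and Tykhyy \cite{G1,G2}, uses
separation of variables in the Baxter--Bazhanov--Stroganov model.

A fermionic approach was proposed by Hystad and Palmer \cite{Hystad,PH}. They regarded the spin as
an intertwiner of the two Fock representations and expressed the form factors as pfaffians
involving the inverse of an $N\times N$ matrix. Iorgov and Lisovyy \cite{IL} completed this
program, and theirs is the simplest proof that we know. They uniformize the spectral curve by
Jacobi functions, invert the matrix by the Frobenius determinant formula, and compute two matrix
products by theta functional interpolation. They then return to trigonometric variables and
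evaluate the pfaffian by one more elliptic identity.

Derivations based on ordinary Cauchy matrices are known in limiting cases. Iorgov, Shadura and
Tykhyy \cite{IST} treat the quantum Ising chain by expanding its eigenstates in those of the
zero-field chain and performing the resulting sums. Liu \cite{Liu} treats the critical chain by
matrix inversion.

The idea of the present proof is to check the formula against the linear equations that
characterize the spin. These equations involve one fermion at a time. Adding a particle multiplies
the product formula by a value of a certain function of its momentum, and removing one multiplies
it by a residue. Each equation therefore becomes a single sum of residues, which vanishes because
the function decays at infinity. The same argument covers any number of particles, so neither
Wick's theorem nor a separate calculation of two-particle form factors is needed. Apart from the
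definition of the eigenstates, we use only Schur's lemma, the residue theorem and Cauchy's formula
for $\det\bigl(1/(x_i-y_j)\bigr)$. No lemma of \cite{IL} is assumed.

Several ingredients come from earlier work. The intertwining point of view is that of
\cite{Hystad,PH}, and the exchange relations appear in essentially the form used here in
\cite{IST}. Lemma~\ref{lemH} is an elementary relative of Hystad's observation \cite{Hystad} that
the finite-size factors of the formula arise in a factorization of summability kernels on the
spectral curve. Its proof uses half-angle formulas for Onsager's hyperbolic triangle, whose quantum
chain limit also occurs in \cite{IST}. Lemma~\ref{lemoverlap} is a form of the Onishi--Yoshida
overlap formula \cite{OY}, which is used in \cite{IL} as well. Determinants of size about $N/2$,
and their evaluation by Cauchy's formula, were used for the spontaneous magnetization by Baxter
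\cite{Baxter1,Baxter2}. What appears to be new is the residue argument of
Proposition~\ref{propS} and the short evaluation of the constant in Lemma~\ref{lemdet}.

Section~\ref{secstates} recalls the eigenstates, with the conventions of \cite{IL}.
Section~\ref{secexchange} gives the exchange relations, and Section~\ref{seccurve} introduces the two
functions from which the formula is built. In Section~\ref{secres} we obtain all form factors up to
a common constant. Section~\ref{secnorm} determines this constant and ends with the full result,
Theorem~\ref{main}. Some comments are collected in Section~\ref{secdisc}.

\section{Transfer matrix eigenstates\label{secstates}}
Let $N\geq1$. For $j=0,\ldots,N-1$, let $s_j$ and $C_j$ be the Pauli matrices $\sigma_z$ and
$\sigma_x$ acting on the $j$th factor of $(\mathbb{C}^2)^{\otimes N}$. Up to a scalar, the transfer
matrix of the model with couplings $\kx,\ky>0$ is
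\[
V=V_y^{\frac12}V_xV_y^{\frac12},\qquad
V_x=\exp\Bigl\{\kx^*\sum_{j=0}^{N-1}C_j\Bigr\},\qquad
V_y=\exp\Bigl\{\ky\sum_{j=0}^{N-1}s_js_{j+1}\Bigr\},
\]
where $\sinh2\kx\sinh2\kx^*=1$ and $s_N=\pm s_0$. As in \cite{IL}, we work in the ferromagnetic
region $\kx^*<\ky$. The hermitian operators
\[
p_j=C_0\cdots C_{j-1}s_j,\qquad q_j=iC_0\cdots C_js_j
\]
anticommute pairwise, square to one and generate the full matrix algebra.

Put $\rho=\sqrt{\sinh2\kx^*\sinh2\ky}$. For real $\theta$, define $\gamma_\theta>0$ and
$\delta_\theta\in(-\frac\pi4,\frac\pi4)$ by
\begin{align}
\label{disp}\cosh\gamma_\theta&=\cosh2\kx^*\cosh2\ky-\rho^2\cos\theta,\\
\label{angle}e^{2i\delta_\theta}\sinh\gamma_\theta&=\cosh2\kx^*\sinh2\ky
-\sinh2\kx^*\,(\cosh2\ky\cos\theta+i\sin\theta).
\end{align}
The right side of (\ref{angle}) has modulus $\sinh\gamma_\theta$ and positive real part, and
$e^{2i\delta_\theta}$ is the function $b_\theta$ of \cite{IL}. Both $\gamma_\theta$ and
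$\delta_\theta$ are real analytic and $2\pi$-periodic; the first is even and the second odd. Note
that $\gamma_0=2\ky-2\kx^*$ and $\gamma_\pi=2\ky+2\kx^*$.

The antiperiodic and periodic momenta form two disjoint subsets of $[0,2\pi)$,
\[
\bt_a=\Bigl\{\frac{\pi}{N},\frac{3\pi}{N},\ldots,2\pi-\frac{\pi}{N}\Bigr\},\qquad
\bt_p=\Bigl\{0,\frac{2\pi}{N},\ldots,2\pi-\frac{2\pi}{N}\Bigr\}.
\]
For each $\alpha=a,p$, the operators
\begin{equation}\label{psi}
\psi_\theta=\frac{1}{2\sqrt N}\sum_{j=0}^{N-1}e^{-ij\theta}
\bigl(e^{i\theta-i\delta_\theta}p_j+ie^{i\delta_\theta}q_j\bigr),\qquad\theta\in\bt_\alpha,
\end{equation}
and their adjoints satisfy the canonical anticommutation relations. Let $|vac\rangle_\alpha$ be a
unit vector annihilated by these $\psi_\theta$. For distinct $\theta_1,\ldots,\theta_m\in\bt_\alpha$
put
\[
|\theta_1,\ldots,\theta_m\rangle_\alpha=\psi^\dag_{\theta_1}\cdots\psi^\dag_{\theta_m}|vac\rangle_\alpha,
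\qquad
{}_\alpha\langle\theta_1,\ldots,\theta_m|={}_\alpha\langle vac|\psi_{\theta_1}\cdots\psi_{\theta_m}.
\]
Choosing one ordering of each subset of $\bt_\alpha$ gives an orthonormal basis of the whole space.

By Kaufman's diagonalization \cite{Kaufman} (see \cite[Sect.~2]{IL} for these conventions), the
states of both types with an even number of particles form an eigenbasis of $V$ for $s_N=s_0$.
Those with an odd number do so for $s_N=-s_0$. We need this fact only to explain the interest of
the form factors
\begin{equation}\label{ff}
\mathcal F^{(l)}_{m,n}(\bt,\bt')={}_a\langle\theta_1,\ldots,\theta_m|s_l|\theta_1',\ldots,\theta_n'\rangle_p,
\qquad l=0,\ldots,N-1.
\end{equation}
Here and below, $\bt=(\theta_1,\ldots,\theta_m)$ and $\bt'=(\theta'_1,\ldots,\theta'_n)$ are lists of
distinct elements of $\bt_a$ and $\bt_p$, respectively.

The answer involves the following quantities:
\begin{gather}
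\label{nu}\tau_{\theta}(\gamma)=\sinh\frac{\gamma+\gamma_{\theta}}{2},\qquad
\tau_{\theta,\theta'}=\tau_{\theta'}(\gamma_\theta),\qquad
\nu_\theta=\ln\frac{\prod_{\theta'\in\bt_a}\tau_{\theta,\theta'}}{\prod_{\theta'\in\bt_p}\tau_{\theta,\theta'}},\\
\label{xi}\xi=\bigl[1-(\sinh2\kx\sinh2\ky)^{-2}\bigr]^{\frac14}
=\biggl[\frac{\tau_{0,0}\,\tau_{\pi,\pi}}{\tau_{0,\pi}^2}\biggr]^{\frac14},\qquad
\xi_T=\prod_{\theta\in\bt_p}e^{\nu_\theta/4}\prod_{\theta\in\bt_a}e^{-\nu_\theta/4}.
\end{gather}

\section{Spin operator and exchange relations\label{secexchange}}
For $k\in\mathbb Z$, $\ve=\pm1$ and $\alpha=a,p$, set
\begin{equation}\label{chi}
\chi^\alpha_{k,\ve}=\frac1{\sqrt N}\sum_{\theta\in\bt_\alpha}
\bigl(e^{ik\theta+i\ve\delta_\theta}\psi_\theta+\ve\,e^{-ik\theta-i\ve\delta_\theta}\psi^\dag_\theta\bigr).
\end{equation}
Fourier inversion of (\ref{psi}) gives $\chi^\alpha_{j-1,+}=p_j$ and $\chi^\alpha_{j,-}=iq_j$ for
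$j=0,\ldots,N-1$ and both values of $\alpha$. The shift $k\mapsto k+N$ preserves $\chi^p_{k,\ve}$ and
changes the sign of $\chi^a_{k,\ve}$.

\begin{lemma}\label{lemschur}
The solutions $S$ of the equations
\begin{equation}\label{exchange}
\chi^a_{k,\ve}\,S+S\,\chi^p_{k,\ve}=0,\qquad k=l,\ldots,l+N-1,\quad\ve=\pm1,
\end{equation}
are exactly the scalar multiples of $s_l$.
\end{lemma}
\begin{proof}
In this range of indices, $\chi^p_{k,\ve}$ runs once through all the $p_j$ and $iq_j$. The operators
$p_j$ with $j>l$ and $iq_j$ with $j\geq l$ are reached without a shift by $N$. For them
$\chi^a_{k,\ve}=\chi^p_{k,\ve}$, and they anticommute with $s_l$. For the others
$\chi^a_{k,\ve}=-\chi^p_{k,\ve}$, and they commute with $s_l$. Hence $s_l$ is a solution. If $S$ is any
solution, then $s_l^{-1}S$ commutes with all $p_j$ and $q_j$, and so it is a scalar.
\end{proof}

\section{Two functions on the spectral curve\label{seccurve}}
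Consider the pairs $P=(\theta,\gamma)\in\mathbb C^2$ that satisfy
\begin{equation}\label{curve}
\cosh\gamma=\cosh2\kx^*\cosh2\ky-\rho^2\cos\theta,
\end{equation}
and write $P_\theta=(\theta,\gamma_\theta)$ and $-P=(-\theta,-\gamma)$. The product formula has one
factor for each pair of particles and one for each particle. We need to know how these factors
behave under $P\mapsto-P$.

The factor attached to a pair is the antisymmetric function
\begin{equation}\label{K}
K(P,P')=\frac{\rho\,\sin\frac{\theta-\theta'}2}{\sinh\frac{\gamma+\gamma'}2},\qquad
K_{\theta,\theta'}=K(P_\theta,P_{\theta'}).
\end{equation}
Subtracting two copies of (\ref{curve}) gives
\begin{equation}\label{diff}
\cosh\gamma-\cosh\gamma'=2\sinh\tfrac{\gamma+\gamma'}2\sinh\tfrac{\gamma-\gamma'}2
=2\rho^2\sin\tfrac{\theta+\theta'}2\sin\tfrac{\theta-\theta'}2,
\end{equation}
and therefore
\begin{equation}\label{Kinv}
K(-P,P')=1/K(P,P').
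\end{equation}

The factor attached to a single particle contains square roots. They disappear when it is combined
with the coefficient $e^{i\ve\delta_\theta}$ from (\ref{chi}). To see this, define
\begin{equation}\label{H}
\begin{gathered}
H_\ve(P)=h(\gamma)\bigl(1+i\ve\,t(P)\bigr),\qquad
t(P)=K(P,P_0)K(P,P_\pi)=-\frac{\rho^2\sin\theta}{2\tau_0(\gamma)\tau_\pi(\gamma)},\\
h(\gamma)=\frac1{\sqrt{\sinh2\ky}}\,
\frac{\prod_{\theta'\in\bt_a\cap(0,\pi]}\tau_{\theta'}(\gamma)}
{\prod_{\theta'\in\bt_p\cap(0,\pi)}\tau_{\theta'}(\gamma)}.
\end{gathered}
\end{equation}
For either parity of $N$, the upper product has exactly one more factor than the lower one.

\begin{lemma}\label{lemH}
For real $\theta$, away from the poles in the second formula,
\begin{align}
\label{H1}H_\ve(P_\theta)&=e^{i\ve\delta_\theta+\nu_\theta/2}\sqrt{\sinh\gamma_\theta},\\
\label{H2}H_\ve(P_\theta)H_\ve(-P_\theta)&=\ve\sinh\gamma_\theta\;\frac{1+e^{-iN\theta}}{1-e^{-iN\theta}}.
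\end{align}
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_\theta$, $\delta=\delta_\theta$ and $t=t(P_\theta)$. Take the real and imaginary
parts of (\ref{angle}), and eliminate $\cos\theta$ by (\ref{disp}):
\begin{equation}\label{half}
\begin{aligned}
\sinh2\ky\sinh\gamma\,(1+\cos2\delta)&=\cosh(\gamma+2\ky)-\cosh2\kx^*=2\tau_0(\gamma)\tau_\pi(\gamma),\\
\sinh2\ky\sinh\gamma\,\sin2\delta&=-\rho^2\sin\theta.
\end{aligned}
\end{equation}
The quotient of these equations gives $t=\tan\delta$. Pairing $\theta'$ with $2\pi-\theta'$ in the
definition of $\nu_\theta$, we find for both parities of $N$ that
\[
h(\gamma)^2=e^{\nu_\theta}\,\frac{\tau_0(\gamma)\tau_\pi(\gamma)}{\sinh2\ky}
=e^{\nu_\theta}\sinh\gamma\,\cos^2\delta .
\]
Since $h(\gamma)$ and $\cos\delta$ are positive, (\ref{H1}) follows.

By (\ref{Kinv}) we have $t(-P_\theta)=1/t$, and by (\ref{half})
\[
(1+i\ve t)(1+i\ve/t)=\frac{2i\ve}{\sin2\delta}=-\frac{2i\ve\sinh2\ky\sinh\gamma}{\rho^2\sin\theta}.
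\]
Further, $\tau_{\theta'}(\gamma)\tau_{\theta'}(-\gamma)=\frac{\rho^2}2(\cos\theta-\cos\theta')$, so that
\[
\frac{2\sinh2\ky}{\rho^2}\,h(\gamma)h(-\gamma)=
\frac{\prod_{\theta'\in\bt_a\cap(0,\pi]}(\cos\theta-\cos\theta')}
{\prod_{\theta'\in\bt_p\cap(0,\pi)}(\cos\theta-\cos\theta')}=\sin\theta\,\cot\frac{N\theta}2 .
\]
The last equality holds because both sides are rational functions of $\cos\theta$ with the same
simple zeros and poles, and both are asymptotic to $\cos\theta$ at infinity. Multiplying the last two
displays gives $H_\ve(P_\theta)H_\ve(-P_\theta)=-i\ve\sinh\gamma\cot\frac{N\theta}2$, which is
(\ref{H2}).
\end{proof}

\section{Residues and multiparticle form factors\label{secres}}
Fix $l$. Let $\kappa=e^{-i\pi/4}\sqrt\rho$, and put
\begin{equation}\label{g}
g_\theta=\pm\frac{\kappa}{\sqrt{N\sinh\gamma_\theta}}\,
\exp\Bigl\{\pm\Bigl(\frac{\nu_\theta}2-i\bigl(l-\tfrac12\bigr)\theta\Bigr)\Bigr\},
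\end{equation}
with the upper signs for $\theta\in\bt_a$ and the lower signs for $\theta\in\bt_p$. For all
$m,n\geq0$ define
\begin{equation}\label{G}
G(\bt;\bt')=\prod_{i=1}^mg_{\theta_i}\prod_{j=1}^ng_{\theta'_j}\;
\frac{\prod_{i<j}K_{\theta_i,\theta_j}\prod_{i<j}K_{\theta'_i,\theta'_j}}{\prod_{i,j}K_{\theta_i,\theta'_j}}.
\end{equation}
This expression is antisymmetric in each list. Hence there is an operator $S$ such that
${}_a\langle\bt|S|\bt'\rangle_p$ equals $G(\bt;\bt')$ for even $m+n$ and vanishes for odd $m+n$.

\begin{proposition}\label{propS}
One has $s_l=c_lS$, where $c_l={}_a\langle vac|s_l|vac\rangle_p\neq0$.
\end{proposition}
\begin{proof}
Since ${}_a\langle vac|S|vac\rangle_p=1$, it suffices by Lemma~\ref{lemschur} to show that
\[
X={}_a\langle\bt|\,\chi^a_{k,\ve}S+S\chi^p_{k,\ve}\,|\bt'\rangle_p
\]
vanishes for $l\leq k\leq l+N-1$. This is obvious for even $m+n$, so let $m+n$ be odd. Put
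$J=k-l+\frac12$, so that $\frac12\leq J\leq N-\frac12$, and
\[
R(P)=\frac{\prod_{i=1}^mK(P,P_{\theta_i})}{\prod_{j=1}^nK(P,P_{\theta'_j})},\qquad r(\theta)=R(P_\theta).
\]

\medskip\noindent\emph{Step 1: $X$ is a sum of residues.}
Each term of (\ref{chi}) adds or removes one particle. Write $G=G(\bt;\bt')$. From (\ref{G}), the
nonzero contributions to $X$ come from
\begin{equation}\label{four}
\begin{aligned}
{}_a\langle\bt|\psi_\theta S|\bt'\rangle_p&=(-1)^mG\,g_\theta\,r(\theta),
&&\theta\in\bt_a\setminus\bt,\\
{}_a\langle\bt|S\psi^\dag_\theta|\bt'\rangle_p&=(-1)^mG\,g_\theta/r(\theta),
&&\theta\in\bt_p\setminus\bt',\\
{}_a\langle\bt|\psi^\dag_\theta S|\bt'\rangle_p&=(-1)^{m-1}G\,
\frac{\rho}{2g_\theta\sinh\gamma_\theta}\,\Res_\theta\frac1r,&&\theta\in\bt,\\
{}_a\langle\bt|S\psi_\theta|\bt'\rangle_p&=(-1)^mG\,
\frac{\rho}{2g_\theta\sinh\gamma_\theta}\,\Res_\theta r,&&\theta\in\bt'.
\end{aligned}
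\end{equation}
To check the last two lines, use antisymmetry to assume that $\theta=\theta_m$ or $\theta=\theta_1'$,
respectively. Then divide $G$ by the factors that contain $\theta$, and note that
$K_{x,\theta}\sim\rho\,(x-\theta)/(2\sinh\gamma_\theta)$ as $x\to\theta$.

Introduce the functions
\[
u(\theta)=\frac{e^{iJ\theta+i\ve\delta_\theta+\nu_\theta/2}}{\sqrt{\sinh\gamma_\theta}}\,r(\theta),\qquad
v(\theta)=\frac{1}{u(\theta)\sinh\gamma_\theta}.
\]
They are meromorphic near the real axis, and they are $2\pi$-periodic because $2J$ and $m+n$ are
odd. On $[0,2\pi)$ the function $u$ has simple zeros at $\bt$, simple poles at $\bt'$, and no other
zeros or poles. Insert (\ref{g}) and (\ref{four}) into $X$ and use $\rho=i\kappa^2$. This gives
\[
X=-i\kappa(-1)^mG\,\biggl[\frac iN\sum_{\theta\in\bt_a}u(\theta)+\frac12\sum_{\theta\in\bt'}\Res_\theta u
-\frac{i\ve}N\sum_{\theta\in\bt_p}v(\theta)+\frac\ve2\sum_{\theta\in\bt}\Res_\theta v\biggr].
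\]
Now $(1+e^{iN\theta})^{-1}$ has residue $i/N$ on $\bt_a$ and value $\frac12$ on $\bt_p$, while
$(1-e^{-iN\theta})^{-1}$ has residue $-i/N$ on $\bt_p$ and value $\frac12$ on $\bt_a$. The bracket is
thus the sum of the residues of $u/(1+e^{iN\theta})$ and $\ve v/(1-e^{-iN\theta})$ over one real
period. Replacing a periodic function $f(\theta)$ by $-f(-\theta)$ does not change such a sum. So the
bracket is also the sum over one real period of the residues of
\begin{equation}\label{Phi1}
\Phi(\theta)=\frac{u(\theta)}{1+e^{iN\theta}}-\frac{\ve\,v(-\theta)}{1-e^{iN\theta}}.
\end{equation}

\medskip\noindent\emph{Step 2: the residues add up to zero.}
The two terms of (\ref{Phi1}) come from the two sheets of the spectral curve. Indeed, let
\[
W(\theta,\gamma)=e^{iJ\theta}H_\ve(P)R(P),\qquad P=(\theta,\gamma).
\]
By (\ref{H1}), $W(P_\theta)=u(\theta)\sinh\gamma_\theta=1/v(\theta)$. By (\ref{Kinv}), the product
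$W(P_\theta)W(-P_\theta)$ equals the right side of (\ref{H2}). Applying this at $-\theta$, we obtain
\begin{equation}\label{Phi2}
\Phi(\theta)=\frac{W(\theta,\gamma)-W(\theta,-\gamma)}{(1+e^{iN\theta})\sinh\gamma},\qquad
\gamma=\gamma_\theta.
\end{equation}

Under $\gamma\mapsto\gamma+2\pi i$, both $h$ and $R$ change sign and $t$ does not. So the right side
of (\ref{Phi2}) is $2\pi i$-periodic and even in $\gamma$. It therefore takes the same value at all
solutions $\gamma$ of (\ref{curve}), and extends $\Phi$ to a single-valued $2\pi$-periodic function
of $\theta\in\mathbb C$.

This function is holomorphic off the real axis. The denominators in $W$ are of the form
$\sin\frac{\theta-\theta'}2$ or $\tau_{\theta'}(\gamma)$ with real $\theta'$. On the curve they can
vanish only if $\cos\theta=\cos\theta'$, which forces $\theta$ to be real. The zeros
$\gamma\in i\pi\mathbb Z$ of $\sinh\gamma$ are simple, and the numerator of (\ref{Phi2}) vanishes there
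by periodicity in $\gamma$.

Finally, let $y=|\operatorname{Im}\theta|\to\infty$. Then $|\operatorname{Re}\gamma|=y+O(1)$, so every
$\sin\frac{\theta-\theta'}2$ and every $\tau_{\theta'}(\pm\gamma)$ has exact order $e^{y/2}$. On both
sheets, uniformly in $\operatorname{Re}\theta$,
\[
R=O(1),\qquad H_\ve=O(e^{y/2}),\qquad\frac1{\sinh\gamma}=O(e^{-y}),\qquad
\frac{e^{iJ\theta}}{1+e^{iN\theta}}=O(e^{-y/2}),
\]
where the last estimate uses $\frac12\leq J\leq N-\frac12$. Hence $\Phi=O(e^{-y})$. Integrate $\Phi$
around a rectangle of width $2\pi$ whose height tends to infinity. The vertical sides cancel and the
horizontal ones tend to zero, so the residues add up to zero and $X=0$.
\end{proof}

\section{Cauchy determinants and normalization\label{secnorm}}
It remains to find $c_l$. We use the $N\times N$ matrix $M_{\theta,\theta'}=G(\theta;\theta')$ with
$\theta\in\bt_a$, $\theta'\in\bt_p$. Explicitly,
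\begin{equation}\label{M}
M_{\theta,\theta'}=ie^{-i(l-\frac12)(\theta-\theta')}e^{\frac{\nu_\theta-\nu_{\theta'}}2}L_{\theta,\theta'},
\qquad
L_{\theta,\theta'}=\frac{\tau_{\theta,\theta'}\,E_{\theta,\theta'}}{\sqrt{\tau_{\theta,\theta}\,\tau_{\theta',\theta'}}},
\qquad
E_{\theta,\theta'}=\frac1{N\sin\frac{\theta-\theta'}2}.
\end{equation}

\begin{lemma}\label{lemoverlap}
One has $|c_l|^2\,|\det M|=1$.
\end{lemma}
\begin{proof}
Conjugation by $s_l$ only changes the signs of some $p_j$ and $q_j$. So there are matrices $C$, $D$
such that
\begin{equation}\label{CD}
s_l\,\psi_{\theta'}\,s_l=\sum_{\theta\in\bt_a}\bigl(C_{\theta',\theta}\,\psi^\dag_\theta+D_{\theta',\theta}\,\psi_\theta\bigr),
\qquad\theta'\in\bt_p.
\end{equation}
Place this between ${}_a\langle vac|$ and $s_l|\theta''\rangle_p$. By Proposition~\ref{propS} the result
is $c_l\mathbf 1=c_lDM$, and hence $M=D^{-1}$.

Let $|all\rangle_\alpha$ be a Fock state with all $N$ modes occupied. The product of the $N$ operators
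$\psi_{\theta'}$, $\theta'\in\bt_p$, is $\pm|vac\rangle_p\,{}_p\langle all|$. Multiply the $N$ relations
(\ref{CD}) and place the product between ${}_a\langle vac|$ and $|all\rangle_a$. On the right, only terms
with $N$ annihilation operators survive, so
\[
c_l\cdot{}_p\langle all|s_l|all\rangle_a=\pm\det D.
\]
By (\ref{psi}), conjugation by the unitary operator $q_0\cdots q_{N-1}$ sends $\psi_\theta$ to
$(-1)^N\psi^\dag_{-\theta}$. This operator therefore maps $|vac\rangle_\alpha$ to $|all\rangle_\alpha$ up
to a phase, for both $\alpha$. It also commutes with $s_l$ up to sign. Thus
$|{}_p\langle all|s_l|all\rangle_a|=|c_l|$ and $|\det D|=|c_l|^2$.
\end{proof}

We will apply Cauchy's formula
\begin{equation}\label{cauchy}
\det\frac1{d(x_i,y_j)}=\frac{\prod_{i<j}d(x_i,x_j)\,d(y_j,y_i)}{\prod_{i,j}d(x_i,y_j)}
\end{equation}
with $d(x,y)=\cosh x-\cosh y$ and with $d(x,y)=2\sinh\frac{x-y}2=e^{-\frac{x+y}2}(e^x-e^y)$. Both cases
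follow from the usual one, $d(x,y)=x-y$, by substitution and rescaling of rows and columns.

\begin{lemma}\label{lemdet}
One has $|\det M|=(\xi\xi_T)^{-1}$.
\end{lemma}
\begin{proof}
By (\ref{M}) and (\ref{xi}), $|\det M|=\xi_T^{-2}|\det L|$. We compute $\det L$ by comparing it with
$\det E$. The matrix
\[
\frac1N\sum_{j=0}^{N-1}e^{ij(\theta-\theta')}=ie^{-\frac i2(\theta-\theta')}E_{\theta,\theta'}
\]
relates two orthonormal Fourier bases, so $|\det E|=1$. Also, by (\ref{diff}),
\[
E_{\theta,\theta'}=\frac{2\rho^2}{N}\,
\frac{\sin\frac\theta2\cos\frac{\theta'}2+\cos\frac\theta2\sin\frac{\theta'}2}{\cosh\gamma_\theta-\cosh\gamma_{\theta'}}.
\]
For $0<\theta<\pi$, replace the rows $\theta$ and $2\pi-\theta$ by their half-sum and half-difference,
and do the same with the columns. This separates the two terms of the numerator. The matrix splits
into two square blocks, of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$, with row and column sets
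\[
I_1=\bt_a\cap(0,\pi],\quad I'_1=\bt_p\cap[0,\pi)\qquad\text{and}\qquad
I_2=\bt_a\cap(0,\pi),\quad I'_2=\bt_p\cap(0,\pi].
\]
Since $\gamma_{2\pi-\theta}=\gamma_\theta$, the same operations split $L$. The entries of corresponding
blocks of $E$ and $L$ have the form
\[
\frac{f_\theta\,f'_{\theta'}}{\cosh\gamma_\theta-\cosh\gamma_{\theta'}}\qquad\text{and}\qquad
\frac1{\sqrt{\tau_{\theta,\theta}\,\tau_{\theta',\theta'}}}\;
\frac{f_\theta\,f'_{\theta'}}{2\sinh\frac{\gamma_\theta-\gamma_{\theta'}}2},
\]
with the same nonzero numbers $f_\theta$, $f'_{\theta'}$. These numbers cancel in the ratio of the two
determinants. The ratio of the two functions $d$ in (\ref{cauchy}) is $\sinh\frac{x+y}2$, so the block
$b=1,2$ contributes to $\det L/\det E$ the factor
\[
\frac{\prod_{\theta\in I_b,\,\theta'\in I_b'}\tau_{\theta,\theta'}}
{\bigl[\prod_{\theta,\theta'\in I_b}\tau_{\theta,\theta'}\prod_{\theta,\theta'\in I'_b}\tau_{\theta,\theta'}\bigr]^{\frac12}}
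=e^{-\frac12Q(\mu_b)},\qquad
\mu_b=\sum_{\theta\in I_b}[\theta]-\sum_{\theta\in I_b'}[\theta].
\]
Here $Q$ is the quadratic form on formal linear combinations of momenta given by
\[
Q\Bigl(\sum_\theta n_\theta[\theta]\Bigr)=\sum_{\theta,\theta'}n_\theta n_{\theta'}\ln\tau_{\theta,\theta'}.
\]
It does not distinguish $[\theta]$ from $[2\pi-\theta]$. With these identified, for either parity of $N$,
\[
\mu_1+\mu_2=\sum_{\theta\in\bt_a}[\theta]-\sum_{\theta\in\bt_p}[\theta],\qquad\mu_1-\mu_2=[\pi]-[0].
\]
So (\ref{nu}) and (\ref{xi}) say that $Q(\mu_1+\mu_2)=-4\ln\xi_T$ and $Q(\mu_1-\mu_2)=4\ln\xi$. The
parallelogram law gives $Q(\mu_1)+Q(\mu_2)=2\ln(\xi/\xi_T)$. Hence $|\det L|=\xi_T/\xi$, as required.
\end{proof}

Thus $|c_l|^2=\xi\xi_T$. The vacua are defined up to phases, and we choose these so that $c_0>0$. A
continuity argument, similar to the one used for translation invariance in \cite{IL}, shows that this
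choice works for every $l$.

\begin{lemma}\label{lemphase}
One has $c_l=\sqrt{\xi\xi_T}$ for $l=0,\ldots,N-1$.
\end{lemma}
\begin{proof}
Let $\Pi_\alpha=\prod_{\theta\in\bt_\alpha}\psi_\theta\psi_\theta^\dag$ be the projector onto
$|vac\rangle_\alpha$. The matrices $p_j$ and $iq_j$ are real, so complex conjugation sends $\psi_\theta$
to $\psi_{-\theta}$, and $\Pi_\alpha$ is real. For fixed $\ky$, the number
$c_l\bar c_0=\operatorname{Tr}(\Pi_as_l\Pi_ps_0)$ is therefore a real continuous function of
$\kx^*\in[0,\ky)$. Its modulus $\xi\xi_T$ is positive and tends to $1$ as $\kx^*\to0$, so its sign is
constant. At $\kx^*=0$ we have $\delta_\theta=0$. Then (\ref{chi}) shows that $|vac\rangle_p$ is
annihilated by
\[
\chi^p_{j,+}+\chi^p_{j,-}=p_{j+1}+iq_j=C_0\cdots C_j\,(s_{j+1}-s_j),\qquad j=0,\ldots,N-2.
\]
So $c_l=c_0$ at this point, and the sign is positive.
\end{proof}

For even $m+n$, Proposition~\ref{propS} and Lemma~\ref{lemphase} give
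$\mathcal F^{(l)}_{m,n}(\bt,\bt')=\sqrt{\xi\xi_T}\,G(\bt;\bt')$. The signs and the powers of $\kappa$ and
$\rho$ in (\ref{G}) combine to
\[
(-1)^n(-i\rho)^{\frac{m+n}2}\rho^{\binom m2+\binom n2-mn}=i^{\,2mn-\frac{m+n}2}\,\rho^{\frac{(m-n)^2}2},
\]
and $\rho^2=\sinh2\ky/\sinh2\kx$. We have proved the formula of \cite{BL1,BL2}, in the form of
\cite[Theorem~6.1]{IL}.

\begin{theorem}\label{main}
Let $N\geq1$ and $0<\kx^*<\ky$, and choose the phases of the vacua so that
${}_a\langle vac|s_0|vac\rangle_p>0$. The form factors \eqref{ff} vanish for odd $m+n$. For even $m+n$
and all $l=0,\ldots,N-1$,
\begin{align*}
\mathcal F^{(l)}_{m,n}(\bt,\bt')={}&i^{\,2mn-\frac{m+n}2}\sqrt{\xi\xi_T}
\left(\frac{\sinh2\ky}{\sinh2\kx}\right)^{\frac{(m-n)^2}4}
\prod_{j=1}^m\frac{e^{-i(l-\frac12)\theta_j+\nu_{\theta_j}/2}}{\sqrt{N\sinh\gamma_{\theta_j}}}
\prod_{j=1}^n\frac{e^{i(l-\frac12)\theta'_j-\nu_{\theta'_j}/2}}{\sqrt{N\sinh\gamma_{\theta'_j}}}\\
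&\times\prod_{1\leq i<j\leq m}\frac{\sin\frac{\theta_i-\theta_j}2}{\sinh\frac{\gamma_{\theta_i}+\gamma_{\theta_j}}2}
\prod_{1\leq i<j\leq n}\frac{\sin\frac{\theta'_i-\theta'_j}2}{\sinh\frac{\gamma_{\theta'_i}+\gamma_{\theta'_j}}2}
\prod_{\substack{1\leq i\leq m\\1\leq j\leq n}}
\frac{\sinh\frac{\gamma_{\theta_i}+\gamma_{\theta'_j}}2}{\sin\frac{\theta_i-\theta'_j}2},
\end{align*}
with $\nu_\theta$, $\xi$ and $\xi_T$ given by \eqref{nu} and \eqref{xi}.
\end{theorem}

\begin{remark}
The matrix identities that conclude Sect.~5 of \cite{IL}, and on which that proof rests, are now
consequences. They concern the matrices $C$, $D$ of (\ref{CD}) and $B=\bar C$. We have already seen that
$D^{-1}=M$ and $|\det D|=\xi\xi_T$. Placing (\ref{CD}) between ${}_a\langle\theta''|$ and
$s_l|vac\rangle_p$, and its adjoint between ${}_a\langle vac|$ and $s_l|\theta''\rangle_p$, gives the
other two:
\[
(D^{-1}C)_{\theta_1,\theta_2}=G(\theta_1,\theta_2;\varnothing),\qquad
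(BD^{-1})_{\theta_1',\theta_2'}=G(\varnothing;\theta_1',\theta_2').
\]
\end{remark}

\section{Discussion\label{secdisc}}
Our proof takes the formula of Bugrij and Lisovyy as its starting point, whereas the method of \cite{IL}
produces it. The verification does, however, account for each factor. The function $K$ supplies the zeros
and poles that distinguish occupied modes from empty ones. By (\ref{H2}), the factor $e^{\nu_\theta/2}$
turns the poles at antiperiodic momenta on one sheet of the spectral curve into poles at periodic momenta
on the other. The constants $\xi_T$ and $\xi$ are the two terms of a parallelogram law. In particular,
Yang's magnetization $\sqrt\xi$ is the contribution of the two unpaired momenta $0$ and $\pi$.

Results deduced from the final formula can now be based on this proof. They include its continuation to
the paramagnetic region \cite[Sect.~6]{IL} and the form factors of the general free-fermion model and of
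the XY chain \cite{IL2}. Form factors of twist fields in the lattice Dirac theory were also obtained by
elliptic determinants \cite{GIL}. It would be natural to try the residue argument there, but we have not
done so.

\begin{thebibliography}{99}
\bibitem{Baxter1} R.~J. Baxter, Algebraic reduction of the Ising model, arXiv:0803.4036.

\bibitem{Baxter2} R.~J. Baxter, Spontaneous magnetization of the superintegrable chiral Potts model:
calculation of the determinant $D_{PQ}$, arXiv:0912.4549.

\bibitem{BL1} A.~I. Bugrij, O. Lisovyy, Spin matrix elements in 2D Ising model on the finite lattice,
Phys. Lett. A \textbf{319} (2003) 390; arXiv:0708.3625.

\bibitem{BL2} A.~I. Bugrij, O. Lisovyy, Correlation function of the two-dimensional Ising model on a
finite lattice: II, Theor. Math. Phys. \textbf{140} (2004) 987; arXiv:0708.3643.

\bibitem{FZ} P. Fonseca, A. Zamolodchikov, Ising field theory in a magnetic field: analytic properties of
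the free energy, arXiv:hep-th/0112167.

\bibitem{GIL} P. Gavrylenko, N. Iorgov, O. Lisovyy, Form factors of twist fields in the lattice Dirac
theory, arXiv:1108.3290.

\bibitem{G1} G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura, Yu. Tykhyy, Form-factors in the
Baxter--Bazhanov--Stroganov model I: Norms and matrix elements, arXiv:0708.4342.

\bibitem{G2} G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura, Yu. Tykhyy, Form-factors in the
Baxter--Bazhanov--Stroganov model II: Ising model on the finite lattice, J. Phys. A \textbf{41} (2008)
095003; arXiv:0711.0457.

\bibitem{Hystad} G. Hystad, Periodic Ising correlations, arXiv:1011.2223.

\bibitem{IL} N. Iorgov, O. Lisovyy, Ising correlations and elliptic determinants, J. Stat. Phys.
\textbf{143} (2011) 33; arXiv:1012.2856.

\bibitem{IL2} N. Iorgov, O. Lisovyy, Finite-lattice form factors in free-fermion models, arXiv:1102.2145.

\bibitem{IST} N. Iorgov, V. Shadura, Yu. Tykhyy, Spin operator matrix elements in the quantum Ising chain:
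fermion approach, J. Stat. Mech. (2011) P02028; arXiv:1011.2603.

\bibitem{Kaufman} B. Kaufman, Crystal statistics. II. Partition function evaluated by spinor analysis,
Phys. Rev. \textbf{76} (1949) 1232.

\bibitem{Liu} Y. Liu, Spin-operator form factors of the critical Ising chain and their finite volume
scaling limits, arXiv:2601.00751.

\bibitem{OY} N. Onishi, S. Yoshida, Generator coordinate method applied to nuclei in the transition
region, Nucl. Phys. \textbf{80} (1966) 367.

\bibitem{Onsager} L. Onsager, Crystal statistics. I. A two-dimensional model with an order-disorder
transition, Phys. Rev. \textbf{65} (1944) 117.

\bibitem{PH} J. Palmer, G. Hystad, Spin matrix for the scaled periodic Ising model, arXiv:1008.0352.

\bibitem{Yang} C.~N. Yang, The spontaneous magnetization of a two-dimensional Ising model, Phys. Rev.
\textbf{85} (1952) 808.
\end{thebibliography}

\end{document}
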